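\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\om}{\omega}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{The complexity of perfect divisibility and\\
the neighbourhoods in its minimal obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that deciding whether a graph is perfectly divisible is
\(\Pi_3^p\)-complete. For graphs of clique number at most \(k\), the
problem is \(\Pi_2^p\)-complete for every fixed \(k\geq3\). Thus perfect
divisibility is not in NP unless the polynomial hierarchy collapses,
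which answers a question of Ho\`ang. We also determine all vertex
neighbourhoods in minimally nonperfectly divisible graphs. A graph occurs
as such a neighbourhood if and only if it is perfectly divisible and has
two nonadjacent vertices outside some maximum clique. In particular,
every perfectly divisible graph is an induced subgraph of a minimally
nonperfectly divisible graph. The main tool is a lemma that imposes
prescribed constraints on the perfect divisions of selected induced
subgraphs and leaves the others unconstrained.
\end{abstract}

\medskip
\noindent\textbf{Keywords.}
Perfect divisibility; minimally nonperfectly divisible graph;
polynomial hierarchy; bisimplicial vertex; perfect graph.

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020).}
05C17; 05C75; 68Q17.

\section{Introduction}

Graphs in this paper are finite and have no loops or multiple edges. For
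undefined terms see West \cite{West2001}. We write \(\om(G)\) for the
clique number of \(G\), and call a set of vertices \emph{perfect} if it
induces a perfect graph.

A \emph{perfect division} of \(G\) is a partition \((A,B)\) of \(V(G)\)
in which \(A\) is perfect and \(\om(G[B])<\om(G)\). Equivalently, the
\emph{perfect part} \(A\) is a perfect set meeting every maximum clique.
A graph is \emph{perfectly divisible} if each of its nonempty induced
subgraphs has a perfect division. The notion is due to Ho\`ang
\cite{Hoang2018}. It bounds the chromatic number by
\(\binom{\om+1}{2}\), and has become a standard way to prove quadratic
bounds for hereditary classes \cite{ChudnovskySivaraman2019}. For example,
fork-free graphs are now known to be perfectly divisible
\cite{LiuEtAl2026}, whereas some graphs of independence number three are
not \cite{ChenLanZhong2026}.

Perfect graphs have a short list of minimal obstructions
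\cite{SPGT} and can be recognised in polynomial time \cite{Berge2005}.
It is natural to ask how much of this carries over to perfect
divisibility. Ho\`ang showed that recognition is NP-hard, by observing
that a triangle-free graph is perfectly divisible exactly when it is
3-colourable. He left the following question open.

\begin{problem}[{\cite[Section 3]{Hoang2026}}]\label{prob:np}
Does perfect divisibility belong to NP?
\end{problem}

We determine the complexity exactly, both in general and under every
bound on the clique number not covered by his observation.

\begin{theorem}\label{thm:complexity}
Deciding whether a graph is perfectly divisible is \(\Pi_3^p\)-complete.
For every fixed \(k\geq3\), the restriction to graphs of clique number at
most \(k\) is \(\Pi_2^p\)-complete.
\end{theorem}

The closest result of this kind is Marx's theorem that hereditary
\(k\)-clique-colourability is \(\Pi_3^p\)-complete for \(k\geq3\)
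\cite{Marx2011}. That problem concerns colourings with no monochromatic
maximal clique and does not involve perfection.

We turn to the obstructions. An \emph{MNPD graph} (minimally nonperfectly
divisible graph) is one that fails to be perfectly divisible although all
its proper induced subgraphs are. Ho\`ang proved that no neighbourhood in
an MNPD graph is a clique. He conjectured that no vertex is
\emph{bisimplicial}, that is, has a neighbourhood covered by two cliques
\cite{Hoang2026}. Chen \cite{Chen2026} refuted this with MNPD graphs of
clique number three in which one neighbourhood is a four-vertex path.
Hu, Xu and Zhuang \cite[Section 3]{HuXuZhuang2026} observed that every
neighbourhood has two nonadjacent vertices outside one of its maximum
cliques. Our second theorem shows that their condition is the only
nontrivial restriction.

\begin{theorem}\label{thm:local}
A graph \(L\) is isomorphic to the subgraph induced by the neighbourhood
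of a vertex in some MNPD graph if and only if \(L\) is perfectly divisible
and has two nonadjacent vertices outside some maximum clique.
\end{theorem}

Adding two isolated vertices to a nonempty perfectly divisible graph
produces such an \(L\). Hence we obtain the following.

\begin{corollary}\label{cor:universal}
A graph is perfectly divisible if and only if it is a proper induced
subgraph of an MNPD graph.
\end{corollary}

A graph is \emph{perfectly weight divisible} if, for every assignment of
positive integer weights to its vertices, each nonempty induced subgraph
has a perfect set meeting all its cliques of maximum weight. We call the
minimal graphs without this property \emph{MNPWD graphs}. The results
answer the following questions.
\begin{enumerate}
\item \emph{Short certificates.}
Problem~\ref{prob:np} has a negative answer unless the polynomial
hierarchy collapses. Under the same proviso the property is not in coNP.
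Both statements already hold for \(K_4\)-free graphs.
\item \emph{Local structure.}
Theorem~\ref{thm:local} decides every question about the neighbourhood of
a single vertex in an MNPD graph. By Corollary~\ref{cor:universal}, no
perfectly divisible graph can be excluded from all MNPD graphs as an
induced subgraph.
\item \emph{Weighted obstructions.}
Every nonempty even-hole-free graph has a bisimplicial vertex
\cite{ChudnovskySeymour2023}. Ho\`ang's conjecture that even-hole-free
graphs are perfectly divisible \cite{Hoang2026} would therefore follow if
no MNPWD graph had such a vertex. Chen's graphs leave this possibility
open, because they are not MNPWD. Theorem~\ref{thm:weighted} rules it out.
\end{enumerate}
We do not settle Ho\`ang's conjecture on even-hole-free graphs. All our
constructions contain even holes.

Our starting point is Chen's 15-vertex graph \(F\), whose root lies in the
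perfect part of every perfect division. We also borrow from
\cite{Chen2026} the idea of attaching such graphs at cutvertices and then
using odd holes to keep other vertices out of the perfect part. We first
construct a graph of polynomial size with the same forcing property for
every clique number \(k\geq3\).

The main difficulty is that perfect divisibility is hereditary. If all
vertices of a small clique are kept out of the perfect part, then deleting
other vertices may turn that clique into an unwanted obstruction. We
therefore make each constraint depend on a \emph{key}, a set of vertices
containing a \(k\)-clique. The constraint disappears as soon as one vertex
of its key is deleted. Keys protect the subgraphs of smaller clique
number. They also let the choice of an induced subgraph act as a universal
quantifier, and they force chosen vertices to survive in every minimal
obstruction.

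Section~\ref{sec:rooted} constructs the rooted graphs, and
Section~\ref{sec:realisation} turns constraints with keys into graphs.
Section~\ref{sec:auxiliary} encodes a quantified formula by such
constraints. Theorem~\ref{thm:complexity} is proved in
Section~\ref{sec:complexity}, and Theorem~\ref{thm:local} in
Section~\ref{sec:local}.

\section{Preliminaries and the rooted graphs}\label{sec:rooted}

A \emph{hole} is an induced cycle on at least four vertices. A perfect
graph has no hole of odd length, and is bipartite if it is triangle-free.
Chordal graphs and bipartite graphs are perfect. So is any graph obtained
by identifying a clique of one perfect graph with a clique of another
\cite{West2001}. We refer to this operation as \emph{pasting}.

A \emph{perfect transversal} of a graph is a perfect set meeting every
maximal clique. For the empty graph we take the empty set. Every maximal
clique contains a given vertex \(v\) or a nonneighbour of \(v\). This gives
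the following observation.
\begin{equation}\label{eq:nonneighbours}
\parbox{0.85\textwidth}{If the nonneighbours of \(v\) form a perfect set,
then together with \(v\) they form a perfect transversal.}
\end{equation}

We shall use Ho\`ang's observation that a triangle-free graph is perfectly
divisible if and only if it is 3-colourable
\cite[Section 3]{Hoang2026}. We also need two standard colouring gadgets,
of the kind used in \cite{MaffrayPreissmann1996}. The Gr\"otzsch graph is
triangle-free and 4-chromatic, and becomes 3-colourable when any edge
\(uv\) is deleted. The result is an \emph{equality gadget} with terminals
\(u,v\). Adding a pendant neighbour \(v'\) of \(v\) gives an
\emph{inequality gadget} with terminals \(u,v'\). Both gadgets are
triangle-free and have nonadjacent terminals. A colouring of the terminals
extends to a 3-colouring exactly when their colours are equal, in the
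first case, or different, in the second.

Let \(F\) be the graph on \(\{0,\ldots,14\}\) from \cite{Chen2026}. Its
adjacency list is reproduced in Appendix~\ref{app:F}. Part (i) below is
from \cite[Lemma 2.2]{Chen2026}. Part (ii) slightly strengthens the
forcing property in that lemma. The case analysis is Chen's, and we repeat
it to show which triangles it uses.

\begin{lemma}\label{lem:F}
The graph \(F\) has the following properties.
\begin{enumerate}
\item Its clique number is three, and \(\{1,3,9\}\) is independent.
\item If a perfect set meets every triangle containing \(1\), \(3\) or
\(9\), then it contains \(3\).
\item For every \(X\subseteq V(F)\), the graph \(F[X]\) has a perfect
transversal that contains \(3\) whenever \(3\in X\).
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(N=N_F(3)=\{2,5,6,7,8,10,11,12,13,14\}\).

For (ii), suppose that \(A\) is such a set and \(3\notin A\). Then
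\(N\setminus A\) is independent and \(F[N\cap A]\) is bipartite. So
\(F[N]\) has a 3-colouring in which \(N\setminus A\) is a colour class.
Adding to \(F[N]\) a vertex adjacent to \(7,13,14\) gives the Gr\"otzsch
graph, so these three vertices have different colours. Each of \(5,6,11\)
is adjacent to two of them. It follows that the pairs \(\{5,7\}\),
\(\{6,13\}\), \(\{11,14\}\) lie in the three different colour classes.
One pair avoids \(A\), and the other two are contained in \(A\).

The rows of the table treat the three cases. Every listed 5-tuple is a
hole. In the first row \(2\in A\), since \(2\) is adjacent to \(5\).
\begin{center}\small
\begin{tabular}{@{}cclcl@{}}
\toprule
pair outside \(A\)&\(z\)&holes through \(z\)&triangle&holes through \(1-z\)\\
\midrule
\(5,7\)&1&\((1,2,12^*,13,11)\)&\(0,1,5\)&\((0,6,14,8^*,11)\)\\
&&\((1,6,14,10^*,11)\)&&\((0,6,12^*,13,11)\)\\[2pt]
\(6,13\)&0&\((0,5,2^*,7,11)\)&\(0,1,6\)&\((1,5,9^*,7,11)\)\\
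&&\((0,5,14,8^*,11)\)&&\((1,5,14,10^*,11)\)\\[2pt]
\(11,14\)&0&\((0,5,2^*,7,6)\)&\(0,1,11\)&\((1,5,9^*,7,6)\)\\
&&\((0,5,13,12^*,6)\)&&\((1,5,13,12^*,6)\)\\
\bottomrule
\end{tabular}
\end{center}
If \(z\in A\), the two holes through \(z\) exclude their starred vertices
from \(A\). These are adjacent vertices of \(N\), which is impossible.
Thus \(z\notin A\), and the triangle puts the vertex \(1-z\) in \(A\).
Hence the starred vertices of the last column lie outside \(A\).

In the first row, the triangles \(\{1,4,8\}\) and \(\{3,10,12\}\) now give
\(4,10\in A\), so \(A\) contains the hole \((4,13,11,10,14)\). In the
second row, \(A\) misses the triangle \(\{0,9,10\}\). In the third row,
the triangles \(\{0,4,9\}\), \(\{2,3,12\}\) and \(\{3,8,14\}\) give
\(4,2,8\in A\), so \(A\) contains the hole \((2,5,13,4,8)\). This proves
(ii).

For (iii), suppose first that \(X\not\subseteq N\). Let \(v\) be the first
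vertex of the list \(3,0,1,4,9\) that belongs to \(X\). Its nonneighbours
in \(X\) lie, respectively, in
\[
\{0,1,4,9\},\ \{2,7,8,12,13,14\},\ \{7,9,10,12,13,14\},\
\{2,5,6,7,10,11\},\ \{6,8,11,13\}.
\]
Each of these sets induces a chordal graph, so \eqref{eq:nonneighbours}
applies. Now suppose that \(X\subseteq N\). The set \(I=\{5,7,8,10\}\) is
independent and \(F[N\setminus I]\) is a tree. Take \(X\setminus I\)
together with the isolated vertices of \(F[X]\).
\end{proof}

We now obtain a forced vertex for every clique number.

\begin{lemma}\label{lem:Fk}
For each \(k\geq3\) one can construct, in time polynomial in \(k\), a graph
\(F_k\) of clique number \(k\) and a vertex \(r\), its root, with the
following properties.
\begin{enumerate}
\item Every perfect set meeting all \(k\)-cliques of \(F_k\) contains \(r\).
\item For every \(X\subseteq V(F_k)\), the graph \(F_k[X]\) has a perfect
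transversal that contains \(r\) whenever \(r\in X\).
\end{enumerate}
\end{lemma}

\begin{proof}
Take \(F_3=F\) and \(r=3\). Let \(k\geq4\), and suppose that \(F_{k-1}\)
has been constructed.

Let \(F^*\) be obtained from \(F\) by substituting a clique of size \(k-2\)
for each of \(1,3,9\). The clique replacing \(3\) is its \emph{root
clique}. By Lemma~\ref{lem:F}(i), \(\om(F^*)=k\), and every triangle
through \(1\), \(3\) or \(9\) has become a \(k\)-clique. A perfect set of
\(F^*\) projects to a perfect set of \(F\). Hence, by
Lemma~\ref{lem:F}(ii), every perfect set meeting all \(k\)-cliques of
\(F^*\) meets the root clique. Conversely, the transversals in
Lemma~\ref{lem:F}(iii) can be lifted by choosing one available vertex from
each substituted clique that they use. So every induced subgraph of
\(F^*\) has a perfect transversal that contains exactly one vertex of the
root clique, provided that any such vertex is present.

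\smallskip\noindent\emph{Construction.}
Add to \(F_{k-1}\) a vertex \(y\) adjacent to all its vertices. Add also
disjoint copies of \(F^*\) whose root cliques are
\[
 R,\qquad R',\qquad P_{st}\ \ (s\in R,\ t\in R'),\qquad Q_t\ \ (t\in R').
\]
Join \(y\) to all of \(R\) and to all of every \(Q_t\). For \(s\in R\) and
\(t\in R'\), join \(s\) to all of \(P_{st}\), and join \(t\) to all of
\(P_{st}\cup Q_t\). Call the edges of the last two sentences \emph{links}.
The resulting graph is \(F_k\), and its root is that of \(F_{k-1}\). This
step adds \(O(k^3)\) vertices, so \(F_k\) has \(O(k^4)\) vertices.

Each link joins a vertex \(z\) to a vertex of a root clique \(K\) that is
completely joined to \(z\), and all common neighbours of its ends lie in
\(K\). Thus every clique of \(F_k\) lies in \(V(F_{k-1})\cup\{y\}\), in a
copy of \(F^*\), or in one of these sets \(K\cup\{z\}\). In particular
\(\om(F_k)=k\).

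\smallskip\noindent\emph{The root is forced.}
Let \(A\) be a perfect set meeting all \(k\)-cliques. Then \(A\) meets
every root clique. Choose vertices \(s\in R\), \(t\in R'\),
\(p\in P_{st}\) and \(q\in Q_t\), all in \(A\). Since \((y,s,p,t,q)\) is a
hole, \(y\notin A\). Therefore \(A\) meets every \((k-1)\)-clique of
\(F_{k-1}\), and \(r\in A\) by induction.

\smallskip\noindent\emph{Transversals.}
Given \(X\), take the transversal supplied by induction for
\(X\cap V(F_{k-1})\). For each copy of \(F^*\), take a transversal of its
intersection with \(X\) as described above. Let \(A\) be the union of
these sets, together with \(y\) if \(y\) is an isolated vertex of
\(F_k[X]\).

The set \(A\) has at most one vertex in each root clique. These vertices
induce a forest. Indeed, if \(s\in R\) and \(t\in R'\) are chosen, then
every link inside \(A\) is incident with \(s\) or \(t\), and these two
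vertices have at most one common neighbour in \(A\). Hence \(A\) is
perfect, by pasting at single vertices.

Let \(M\) be a maximal clique of \(F_k[X]\). If \(M\) meets \(F_{k-1}\),
then \(M\setminus\{y\}\) is a maximal clique of the part of \(F_{k-1}\) in
\(X\). If \(M\) lies in a copy of \(F^*\), it is maximal in the part of
that copy in \(X\). If \(M\) contains a link, it contains all of
\(K\cap X\) for a root clique \(K\) meeting \(X\). Otherwise \(M=\{y\}\).
In each case \(M\) meets \(A\).
\end{proof}

\section{A realisation lemma}\label{sec:realisation}

Fix a graph \(\Gamma\) and an integer \(k\geq3\). A \emph{rule} is a pair
\((T,Z)\) with \(T\subseteq Z\subseteq V(\Gamma)\), where \(T\) is an
independent set of size one or two and \(Z\) contains a \(k\)-clique. We
call \(Z\) the \emph{key}. The rule is \emph{active} on
\(X\subseteq V(\Gamma)\) if \(Z\subseteq X\). A set \(A\) \emph{obeys} the
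rule if \(T\not\subseteq A\).

Given a list of rules, a perfect division \((A,B)\) of \(\Gamma[X]\) is
\emph{admissible} if either \(\om(\Gamma[X])\neq k\), or \(A\) obeys every
rule active on \(X\). The set \(X\) is \emph{feasible} if it is empty or
\(\Gamma[X]\) has an admissible perfect division.

\begin{lemma}\label{lem:realisation}
From \(\Gamma\), \(k\) and a nonempty list of rules one can construct in
polynomial time a graph \(G\), containing \(\Gamma\) as an induced
subgraph, with the following properties.
\begin{enumerate}
\item A vertex of \(\Gamma\) that lies in no key has no neighbour outside
\(\Gamma\).
\item If some subset of \(V(\Gamma)\) is infeasible, then \(G\) is not
perfectly divisible.
\item Let \(Y\subseteq V(G)\) and \(X=Y\cap V(\Gamma)\). Every perfect set
\(A_0\subseteq X\) obeying all rules active on \(X\) is contained in a
perfect set \(A\subseteq Y\) that meets every maximal clique of \(G[Y]\)
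not contained in \(\Gamma\).
\item If \(Y\subseteq V(G)\) is nonempty and \(Y\cap V(\Gamma)\) is
feasible, then \(G[Y]\) has a perfect division.
\end{enumerate}
In particular, \(G\) is perfectly divisible if and only if every subset of
\(V(\Gamma)\) is feasible.
\end{lemma}

\begin{proof}
Some of the new vertices will be called \emph{anchors}. When a clique
appears as a position on a cycle, all its vertices are joined to all
vertices in the two adjacent positions.

\smallskip\noindent\emph{Sensors.}
A \emph{sensor} for \(z\in V(\Gamma)\) consists of a new vertex \(\beta\),
two new cliques \(C\) and \(S\) of size \(k-1\), and six anchors
\(u_1,u_2,u_3,w_1,w_2,w_3\). Join \(z\) to all of \(C\), join \(\beta\) to
all of \(S\), and add the two cycles
\begin{equation}\label{eq:sensor}
 (\beta,u_1,z,u_2,u_3)\qquad\text{and}\qquad(\beta,w_1,C,w_2,w_3).
\end{equation}
The clique \(S\) is the \emph{output} of the sensor.

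\smallskip\noindent\emph{Rings.}
For each rule \((T,Z)\) add a cycle of positions, called its \emph{ring}.
The vertices of \(T\) occupy \(|T|\) positions and cut the ring into
\(|T|\) arcs. Each arc contains, for every \(z\in Z\), the output of a new
sensor for \(z\). All remaining positions are new anchors. We place one
anchor between any two successive positions that are not anchors, and add
one more if necessary to make the length odd. Choosing one vertex from
each position then gives an odd hole.

Let \(\Sigma\) be the graph constructed so far. To obtain \(G\), attach a
separate copy of \(F_k\) at each anchor, identifying its root with that
anchor. The construction takes polynomial time and satisfies (i).

In \(\Sigma\), the neighbours of an anchor form two positions with no
edges between them, each of size at most \(k-1\). A clique of \(\Sigma\)
that contains no anchor and is not contained in \(\Gamma\) lies in
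\(C\cup\{z\}\) or in \(S\cup\{\beta\}\) for some sensor. Hence
\begin{equation}\label{eq:small}
 \text{every clique of \(G\) not contained in \(\Gamma\) has at most
 \(k\) vertices.}
\end{equation}

\smallskip\noindent\emph{Proof of (ii).}
Let \(X\) be infeasible. If \(\om(\Gamma[X])\neq k\), then \(\Gamma[X]\)
itself has no perfect division. So assume that \(\om(\Gamma[X])=k\), and
put \(Y=X\cup(V(G)\setminus V(\Gamma))\). By \eqref{eq:small},
\(\om(G[Y])=k\). Suppose that \(G[Y]\) has a perfect division with perfect
part \(A\). By Lemma~\ref{lem:Fk}(i), \(A\) contains every anchor.

Consider a sensor for a vertex \(z\in X\). The set \(A\) meets the
\(k\)-clique \(C\cup\{z\}\). One of the cycles in \eqref{eq:sensor}
therefore gives a 5-hole whose vertices other than \(\beta\) all lie in
\(A\). So \(\beta\notin A\). Since \(S\cup\{\beta\}\) is a \(k\)-clique,
\(A\) meets the output \(S\).

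If \((T,Z)\) is active on \(X\), it follows that \(A\) meets every position
of its ring outside \(T\). As \(A\) contains no odd hole,
\(T\not\subseteq A\). Thus \((A\cap X,X\setminus A)\) is an admissible
perfect division of \(\Gamma[X]\), a contradiction.

\smallskip\noindent\emph{Proof of (iii).}
Let \(A_1\) consist of \(A_0\), all anchors in \(Y\), and the following
vertices from each sensor.
\begin{itemize}
\item For a sensor of \(z\in X\), take one vertex from each of
\(C\cap Y\) and \(S\cap Y\) that is nonempty. Do not take \(\beta\).
\item For a sensor of \(z\notin X\), take \(\beta\) if \(\beta\in Y\).
Take nothing from \(C\cup S\).
\end{itemize}

We first show that \(A_1\) is perfect. It never contains both \(\beta\)
and a vertex of \(S\), so we may consider the rings separately from the
sensors with their outputs removed. In a sensor of \(z\in X\), omitting
\(\beta\) breaks both cycles in \eqref{eq:sensor}. What remains in \(A_1\)
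is a forest that meets \(\Gamma\) in at most the vertex \(z\). In a sensor
of \(z\notin X\), both cycles are broken at \(z\) and \(C\), and what
remains is a forest disjoint from \(\Gamma\).

Now consider the ring of a rule \((T,Z)\). The set \(A_1\) has at most one
vertex in each position. If the rule is active, some vertex of \(T\) lies
outside \(A_1\). If it is not active, some \(z\in Z\) lies outside \(X\),
so every arc has an output missed by \(A_1\). In both cases \(A_1\)
induces on the ring a union of paths, each containing at most one vertex
of \(\Gamma\). Thus \(G[A_1]\) is obtained from \(\Gamma[A_0]\) by pasting
trees at single vertices and adding disjoint trees. It is therefore
perfect.

For each copy of \(F_k\), add to \(A_1\) the perfect transversal of its
intersection with \(Y\) given by Lemma~\ref{lem:Fk}(ii). By pasting, the
resulting set \(A_2\) is perfect.

Let \(M\) be a maximal clique of \(G[Y]\) that is not contained in
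\(\Gamma\) and misses \(A_2\). Then \(M\) has no vertex in a copy of
\(F_k\), and in particular contains no anchor. So \(M\) is a maximal
clique contained in \(C\cup\{z\}\) and meeting \(C\), or one contained in
\(S\cup\{\beta\}\), for some sensor. If \(z\in X\), our choices leave only
\(M=\{\beta\}\). If \(z\notin X\), they leave only \(M=C\cap Y\) and
\(M=S\cap Y\). In all three cases the vertices of \(M\) have the same
neighbours outside \(M\), so by maximality \(M\) is a component of
\(G[Y]\). Adding to \(A_2\) one vertex from each such component gives the
required set \(A\).

\smallskip\noindent\emph{Proof of (iv).}
Put \(X=Y\cap V(\Gamma)\). Let \(A_0\) be the perfect part of an
admissible perfect division of \(\Gamma[X]\), with \(A_0=\varnothing\) if
\(X\) is empty. If \(\om(\Gamma[X])>k\), then by \eqref{eq:small} all
maximum cliques of \(G[Y]\) lie in \(X\), and \(A_0\) meets them.

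Otherwise \(A_0\) obeys every active rule. For \(\om(\Gamma[X])=k\) this is
admissibility. For \(\om(\Gamma[X])<k\) no rule is active, since every key
contains a \(k\)-clique. Let \(A\) be given by (iii). A maximum clique of
\(G[Y]\) that lies in \(\Gamma\) is a maximum clique of \(\Gamma[X]\), and
so meets \(A_0\). Every other maximum clique meets \(A\) by (iii).
\end{proof}

\section{The auxiliary graphs
\texorpdfstring{\(\boldsymbol{\Gamma_\psi}\)}{}}\label{sec:auxiliary}

Let \(\psi(x,y,z)\) be a formula in conjunctive normal form, with at most
three literals in each clause and with three groups of variables
\(x=(x_1,\ldots,x_n)\), \(y\) and \(z\). Call \(\psi\) \emph{positive} if
\begin{equation}\label{eq:qbf}
 \forall x\ \exists y\ \forall z\quad \neg\psi(x,y,z).
\end{equation}
Deciding whether \(\psi\) is positive is \(\Pi_3^p\)-complete
\cite{Stockmeyer1976,Wrathall1976}. Let \(k\) be the number of variables
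plus the number of clauses. We may assume that \(k\geq3\).

We begin with a variant of Karp's encoding of satisfiability by cliques
\cite{Karp1972}. The graph \(W\) has \(k\) \emph{classes} of vertices. The
class of a variable consists of its two literals. The class of a clause
has one vertex, called an \emph{occurrence}, for each literal in the
clause. Vertices in different classes are adjacent, except that an
occurrence of a literal \(\ell\) is not adjacent to the vertex
\(\bar\ell\) of the variable class. Inside the classes the only edges are
\(x_i\bar x_i\), for \(1\leq i\leq n\). A choice of one literal from each
variable class extends to a clique meeting every class if and only if
making the chosen literals true satisfies \(\psi\).

To obtain \(\Gamma_\psi\), add to \(W\) an isolated clique \(\Lambda_0\) of
size \(k\). For \(1\leq i\leq n\), add also a clique \(\Lambda_i\) of size
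\(k-1\), completely joined to \(x_i\) and \(\bar x_i\). Write \(\Lambda\)
for the union of these \(n+1\) cliques. The rules are
\begin{align*}
 &(\{\ell\},\ \Lambda_i\cup\{\ell\})
   &&\text{for }\ell\in\{x_i,\bar x_i\},\\
 &(\{y_j,\bar y_j\},\ \Lambda_0\cup\{y_j,\bar y_j\})
   &&\text{for every variable }y_j,\\
 &(\{w\},\ \Lambda_0\cup\{w\})
   &&\text{for every other vertex }w\text{ of }W.
\end{align*}
The set \(\Lambda_i\cup\{x_i,\bar x_i\}\) is a clique of size \(k+1\). So
in a subgraph of clique number \(k\), at most one of the two rules for
\(x_i\) is active. This is how a subgraph chooses the value of \(x_i\).

\begin{lemma}\label{lem:formula}
Every subset of \(V(\Gamma_\psi)\) is feasible if and only if \(\psi\) is
positive.
\end{lemma}

\begin{proof}
Write \(\Gamma=\Gamma_\psi\). Suppose first that \(\psi\) is not positive.
Fix an assignment to \(x\) such that every assignment to \(y\) extends to
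a satisfying assignment. Let \(X\) be obtained from \(V(\Gamma)\) by
deleting the false literal from the class of each \(x_i\). Then
\(\om(\Gamma[X])=k\), and every rule \((T,Z)\) with \(T\subseteq X\) is
active.

Let \(A\subseteq X\) obey the active rules. Then \(A\) contains at most
one literal from the class of each \(y_j\), and no other vertex of \(W\).
Choose an assignment to \(y\) whose true literals avoid \(A\), and extend
it to a satisfying assignment. This gives a \(k\)-clique in
\(X\setminus A\). Hence \(X\) is infeasible.

Now suppose that \(\psi\) is positive, and let \(X\subseteq V(\Gamma)\) be
nonempty. If \(X\) misses \(W\), then \(X\) is perfect and no rule is
active, so \(X\) is feasible. Assume that \(X\) meets \(W\). Note that
adding \(X\cap\Lambda\) to a perfect subset of \(V(W)\) preserves
perfection, by pasting.

\smallskip\noindent\emph{Clique number greater than \(k\).}
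Every clique with more than \(k\) vertices contains both \(x_i\) and
\(\bar x_i\) for some \(i\). The clique \(X\cap\{x_1,\ldots,x_n\}\) is
therefore the perfect part of a perfect division.

\smallskip\noindent\emph{Clique number less than \(k\).}
Choose \(w\in X\cap V(W)\). If \(w\) is an occurrence, it has at most three
nonneighbours in \(W\). If \(w\) is a literal \(\ell\), its nonneighbours
in \(W\) are the occurrences of \(\bar\ell\) and possibly \(\bar\ell\)
itself, and these form a clique. By \eqref{eq:nonneighbours},
\(W[X\cap V(W)]\) has a perfect transversal. Adding \(X\cap\Lambda\) gives
a perfect transversal of \(\Gamma[X]\).

\smallskip\noindent\emph{Clique number equal to \(k\).}
Call an index \(i\geq1\) \emph{closed} if \(\Lambda_i\subseteq X\), and
\emph{open} otherwise. For a closed index, \(X\) contains at most one of
\(x_i,\bar x_i\). Choose an assignment to \(x\) that makes all such
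literals in \(X\) true. By \eqref{eq:qbf}, there is an assignment to \(y\)
for which no assignment to \(z\) satisfies \(\psi\). Let \(A\) consist of
those vertices of \(X\) that are
\begin{itemize}
\item in \(\Lambda\), or
\item in the class of \(x_i\) for an open index \(i\), or
\item the false literal in the class of some \(y_j\).
\end{itemize}
The set \(A\cap V(W)\) is a clique, so \(A\) is perfect. It obeys every
active rule, since the rules for open indices are inactive.

Suppose that a \(k\)-clique of \(\Gamma[X]\) misses \(A\). It lies in \(W\)
and misses the classes of the open indices. It therefore has at most one
vertex in each class, and so exactly one. Its literals agree with the
chosen assignments to \(x\) and \(y\), and they satisfy \(\psi\). This
contradicts the choice of \(y\). Thus \((A,X\setminus A)\) is an
admissible perfect division.
\end{proof}

\section{The complexity of recognition}\label{sec:complexity}

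We use the fact that perfect graphs can be recognised in polynomial time
\cite{Berge2005,SPGT}.

\begin{proof}[Proof of Theorem \ref{thm:complexity}]
A graph \(G\) is perfectly divisible if and only if, for every nonempty
\(X\subseteq V(G)\), there are a perfect set \(A\subseteq X\) and a clique
\(K\subseteq X\) such that every clique in \(X\setminus A\) is smaller
than \(K\). This places the problem in \(\Pi_3^p\).

Given \(\psi\), apply Lemma~\ref{lem:realisation} to \(\Gamma_\psi\) and its
rules. This takes polynomial time. By Lemma~\ref{lem:formula}, the
resulting graph is perfectly divisible if and only if \(\psi\) is
positive. Hence the problem is \(\Pi_3^p\)-complete.

\smallskip\noindent\emph{Bounded clique number.}
When the clique number is bounded, all cliques can be listed in polynomial
time. The last quantifier above is then unnecessary, and the problem lies
in \(\Pi_2^p\). It remains to prove hardness for clique number three. We
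reduce from the \(\Pi_2^p\)-complete problem of deciding
\(\forall x\,\exists y\ \varphi(x,y)\), where \(\varphi\) is in conjunctive
normal form with three literals in each clause
\cite{Stockmeyer1976,Wrathall1976}.

The standard reduction from satisfiability to 3-colouring
\cite{GareyJohnsonStockmeyer1976} gives a graph \(J\) with a triangle
\(\{t,f,o\}\) and, for each \(x_i\), a neighbour \(w_i\) of \(o\). Name the
three colours after \(t,f,o\). An assignment to \(x\) extends to a
satisfying assignment of \(\varphi\) if and only if \(J\) has a
3-colouring in which \(w_i\) has colour \(t\) exactly when \(x_i\) is
true.

For each \(i\), add a new triangle \(\{\lambda_i,g_i,h_i\}\) and the edges
\[
 \lambda_it,\quad\lambda_if,\quad g_if,\quad h_it,\quad g_iw_i,\quad h_iw_i.
\]
Then replace every edge that is not an edge of one of the sets
\(\{\lambda_i,g_i,h_i\}\) by an inequality gadget on the same two ends.
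Call the result \(G\). Its only triangles are the sets
\(\{\lambda_i,g_i,h_i\}\). The vertices \(\lambda_i\) are independent and
meet them all, so every induced subgraph containing a triangle has a
perfect division. Thus \(G\) is perfectly divisible if and only if all its
triangle-free induced subgraphs are 3-colourable. It suffices to consider
those obtained by deleting one vertex from each triangle.

If \(h_i\) is deleted, then \(\lambda_i\) must have colour \(o\) and
\(g_i\) colour \(t\). These two vertices can therefore be coloured exactly
when \(w_i\) has colour \(f\). Symmetrically, if \(g_i\) is deleted, the
other two can be coloured exactly when \(w_i\) has colour \(t\). If
\(\lambda_i\) is deleted, there is no restriction: \((g_i,h_i)\) can be
coloured \((o,f)\) or \((t,o)\), according as \(w_i\) has colour \(t\) or
\(f\). Hence all these subgraphs are 3-colourable if and only if every
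assignment to \(x\) extends to a satisfying assignment.
\end{proof}

\section{The neighbourhood consequences}\label{sec:local}

By Lemma~\ref{lem:realisation}(iv), an induced subgraph with no perfect
division must meet \(\Gamma\) in an infeasible set. We shall arrange that
\(V(\Gamma)\) is the only such set. Every minimal obstruction then
contains all of \(\Gamma\).

\begin{proof}[Proof of Theorem \ref{thm:local}]
For completeness we include the proof of necessity, following
\cite[Section 3]{HuXuZhuang2026}. Let \(v\) be a vertex of an MNPD graph
\(G\), and let \(L=G[N(v)]\). Then \(L\) is perfectly divisible, and \(G\)
has no perfect division. Take a perfect division \((A,B)\) of \(G-v\).
Since \(v\) cannot be added to \(B\), the set \(B\cap N(v)\) contains a
clique of size \(\om(G)-1\). This is a maximum clique of \(L\). Since \(v\)
cannot be added to \(A\), pasting shows that \(A\cap N(v)\) is not a
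clique.

Conversely, let \(L\) be perfectly divisible, with a maximum clique \(M\)
and nonadjacent vertices \(a,d\notin M\).

\smallskip\noindent\emph{Edgeless neighbourhoods.}
If \(L\) has no edges, it has at least three vertices. Arrange them
cyclically. Join three of the consecutive pairs by inequality gadgets and
the others by equality gadgets. Add a vertex \(v\) with neighbourhood
\(V(L)\). The resulting graph is triangle-free. The gadgets force three
different colours on \(L\), so the graph is not 3-colourable.

It becomes 3-colourable if \(v\) is deleted. The same is true if a vertex
of \(L\) is deleted, since the remaining gadget constraints form a path
and can be met with two colours on \(L\). Hence the graph has an MNPD
induced subgraph, and every such subgraph contains \(v\) and all of \(L\).

\smallskip\noindent\emph{Neighbourhoods with an edge.}
Put \(k=\om(L)+1\geq3\). Form \(\Gamma\) from \(L\) by adding
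\begin{itemize}
\item a vertex \(v\) with neighbourhood \(V(L)\);
\item two vertices \(p,q\) and the edges \(ap,pq,qd\);
\item for each \(z\in\{a,p,q,d\}\), a clique \(K_z\) of size \(k-1\)
completely joined to \(z\).
\end{itemize}
Then \(\om(\Gamma)=k\). Let \(K\) be the union of the four cliques \(K_z\),
and put \(Z=V(\Gamma)\setminus\{v\}\). Impose the rule \((\{w\},Z)\) for
every \(w\in M\cup K\).

The set \(V(\Gamma)\) is infeasible. Indeed, a set that avoids \(M\cup K\)
and meets every \(k\)-clique must contain the hole \((v,a,p,q,d)\). The set
\(Z\) is feasible. Its only \(k\)-cliques are the sets \(K_z\cup\{z\}\), so
the path \(\{a,p,q,d\}\) is the perfect part of an admissible division.

On any other nonempty set \(X\) no rule is active, so it suffices to find
a perfect division of \(\Gamma[X]\). There are three cases.
\begin{itemize}
\item If \(v\in X\), then \eqref{eq:nonneighbours} applies, because
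\(K\cup\{p,q\}\) induces a chordal graph.
\item If \(v\notin X\) and \(\Gamma[X]\) has a triangle, then every maximum
clique lies in \(L\) or meets \(K\). Take \(X\cap K\) together with the
perfect part of a perfect division of \(L[X\cap V(L)]\), if this graph is
nonempty. The union is perfect by pasting.
\item If \(v\notin X\) and \(\Gamma[X]\) is triangle-free, then
\(L[X\cap V(L)]\) is 3-colourable. The colouring extends greedily to
\(X\cap\{p,q\}\) and then to \(X\cap K\), whose vertices have degree at
most one in \(\Gamma[X]\).
\end{itemize}

Thus \(V(\Gamma)\) is the only infeasible set. Let \(G\) be given by
Lemma~\ref{lem:realisation}. By part (ii) of that lemma, \(G\) has an MNPD
induced subgraph \(G'\). By part (iv), \(G'\) contains all of \(\Gamma\).
The vertex \(v\) lies in no key, so by part (i) its neighbourhood in
\(G'\) induces exactly \(L\).
\end{proof}

A small change to the last construction handles all weightings at once.

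\begin{theorem}\label{thm:weighted}
There is an MNPWD graph with a bisimplicial vertex of degree four.
\end{theorem}

\begin{proof}
Let \(L\) be the path \(abcd\), with \(M=\{b,c\}\) and \(k=3\). Construct
\(\Gamma\) as above, and add one more vertex \(s\), adjacent to \(b\) and
\(c\). Use the same rules, with the key \(Z=V(\Gamma)\setminus\{v\}\) now
containing \(s\). As before, \(V(\Gamma)\) is infeasible.

We claim that for every proper subset \(X\) of \(V(\Gamma)\), the graph
\(\Gamma[X]\) has a perfect transversal obeying all active rules. For
\(X=Z\), take \(\{a,p,q,d,s\}\). Otherwise no rule is active. If
\(v\in X\), use \eqref{eq:nonneighbours}. If \(v\notin X\), take \(X\)
itself. This set is perfect, because \(\Gamma-v\) is a 6-cycle with
triangles pasted on.

Let \(G\) be given by Lemma~\ref{lem:realisation}. By the claim and part
(iii) of that lemma, every induced subgraph of \(G\) that omits a vertex
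of \(\Gamma\) has a perfect transversal. Cliques of maximum weight are
maximal, so all these subgraphs are perfectly weight divisible. By part
(ii), \(G\) is not. Hence \(G\) has an MNPWD induced subgraph, and this
subgraph contains all of \(\Gamma\). In it, the neighbourhood of \(v\) is
the union of the cliques \(\{a,b\}\) and \(\{c,d\}\).
\end{proof}

\appendix

\section{Adjacency list of the graph
\texorpdfstring{\(\boldsymbol{F}\)}{F}}\label{app:F}

The graph and its labelling are taken from \cite{Chen2026}. Every claim
about \(F\) in Lemma~\ref{lem:F} can be checked by hand from
Table~\ref{tab:F}.

\begin{table}[H]
\centering
\small
\caption{Chen's graph \(F\).}
\label{tab:F}
\begin{tabular}{cl@{\hspace{1.2cm}}cl}
\toprule
vertex & neighbours & vertex & neighbours\\
\midrule
0 & 1, 4, 5, 6, 9, 10, 11 & 8 & 1, 2, 3, 4, 11, 14\\
1 & 0, 2, 4, 5, 6, 8, 11 & 9 & 0, 2, 4, 5, 7, 10, 12, 14\\
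2 & 1, 3, 5, 7, 8, 9, 12 & 10 & 0, 3, 9, 11, 12, 14\\
3 & 2, 5, 6, 7, 8, 10, 11, 12, 13, 14 & 11 & 0, 1, 3, 7, 8, 10, 13\\
4 & 0, 1, 8, 9, 12, 13, 14 & 12 & 2, 3, 4, 6, 9, 10, 13\\
5 & 0, 1, 2, 3, 9, 13, 14 & 13 & 3, 4, 5, 11, 12\\
6 & 0, 1, 3, 7, 12, 14 & 14 & 3, 4, 5, 6, 8, 9, 10\\
7 & 2, 3, 6, 9, 11 & &\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
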